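\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\renewcommand{\theenumi}{\roman{enumi}}
\title[Random Galois groups without expanders]
{Galois groups of random elements\\ of linear groups, without expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Lubotzky and Rosenzweig asserts that the Galois group of a random
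element of a finitely generated linear group is typically determined by the
connected component of the Zariski closure in which the element lies. We give a
short proof that uses neither expanders nor a sieve. We also show that the
statement needs a correction: when the closure acts non-trivially on the
fundamental group of its identity component, the components may have to be cut
into finitely many cosets.
\end{abstract}
\maketitle

\section{Introduction}

Fix a finitely generated field $F$ of characteristic zero and a group
$\Gamma\le\GL_n(F)$ generated by a finite symmetric multiset $\Sigma$. Each
$\gamma\in\Gamma$ has a characteristic polynomial $\chi_\gamma$, whose
splitting field over $F$ we write as $F(\gamma)$. Let $w_k$ be a product of $k$
independent uniformly chosen elements of $\Sigma$. Our subject is the group
$\Gal(F(w_k)/F)$ for large $k$.

For arithmetic groups it was studied by Rivin \cite{Riv} and by Jouve, Kowalski
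and Zywina \cite{JKZ}. Lubotzky and Rosenzweig \cite{LR} treated general $F$ and
$\Gamma$, by means of Cartan subgroups and Weyl groups of cosets. The simplest
earlier proof known to us is that of Bary-Soroker and Garzoni \cite{BSG}, which
covers number fields and connected Zariski closures. They deduce the result from
a version of Hilbert's irreducibility theorem for random walks. Both \cite{LR}
and \cite{BSG} rest on the group sieve \cite{LM}, and so on strong approximation
and on the deep expansion theorem of Salehi Golsefidy and Varj\'u \cite{SGV}.
Our purpose is to give a proof, in the generality of \cite{LR}, that needs none
of these.

Let $H$ be the Zariski closure of $\Gamma$, $H^o$ its identity component and
$R_u$ the unipotent radical of $H^o$.

\begin{thm}\label{thm:main}
Assume that $H^o/R_u$ is semisimple or trivial. Then there are a normal subgroup
$\Lambda\le\Gamma\cap H^o$ of finite index in $\Gamma$, a function $\Pi$ from
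$\Gamma/\Lambda$ to finite groups, and $c,\beta>0$ such that for all $k$
\[
\Pr\bigl(\Gal(F(w_k)/F)\not\simeq\Pi(\Lambda w_k)\bigr)\le ce^{-\beta k}.
\]
One can take $\Lambda=\Gamma\cap H^o$, so that $\Gamma/\Lambda=H/H^o$, in each of
the following cases.
\begin{enumerate}
\item $H$ acts trivially on the fundamental group of $H^o/R_u$; for instance,
$H$ is connected or $H^o/R_u$ is simply connected. Here $\Pi$ depends only on $H$
and $F$.
\item $F$ is replaced by any finitely generated field containing a certain finite
extension $F'$ of $F$.
\end{enumerate}
\end{thm}

The hypothesis is the one called ``no central tori'' in \cite{LR}; see
\S\ref{sec:tori}. The conclusion differs from \cite[Theorem 1.1]{LR} in one
respect. There it is asserted that $\Pi$ is always a function on $H/H^o$, and
\emph{that assertion is false}.

\medskip
\noindent\emph{Example.} Let $\Gamma=\PGL_2(\Z)\wr C_2$ act on
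$\mathfrak{sl}_2\oplus\mathfrak{sl}_2$, and let $F=\Q$. Then
$H^o=\PGL_2\times\PGL_2$ is semisimple, and $H$ has one further component. On
that component the Galois group has order $4$ with probability bounded away from
zero, and order at most $2$ with probability bounded away from zero. The
computation is in \S\ref{sec:wreath}.
\medskip

Nothing true is lost in the correction. In \cite{LR} the Cayley graph is assumed
not to be bipartite, so $w_k$ equidistributes in $\Gamma/\Lambda$. Hence the
assertion of \cite{LR} holds for a given $\Gamma$ and $F$ exactly when our $\Pi$
is constant, up to isomorphism, on each component. In that case Theorem
\ref{thm:main} is that assertion.

We turn to the proof. As in \cite{BSG}, we reduce to a statement of Hilbert type.
Let $G$ be a connected algebraic group over $F$. Call $P\in F[G][T]$ a
\emph{covering polynomial} if it is monic, of degree at least $2$, and
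irreducible over $\overline F(G)$. Put
\[
Z(P)=\{g\in G(F): P(g,T)\text{ has a root in }F\}.
\]

\begin{thm}\label{thm:hilbert}
Let $\Gamma$ be any group generated by a finite symmetric multiset $\Sigma$, and
$\Lambda$ a subgroup of finite index. Let $G$ be a simply connected semisimple
$F$-group and $\rho:\Lambda\to G(F)$ a homomorphism with Zariski dense image.
Then $\rho^{-1}(Z(P))\gamma$ is exponentially small for every covering polynomial
$P$ and every $\gamma\in\Gamma$.
\end{thm}

For number fields and $\Lambda=\Gamma\le G(F)$ this is essentially the simply
connected case of \cite[Theorem 1.1]{BSG}. What is new is the argument. Cut the
walk in half, $w_k=xy$. By convexity it suffices to bound the probability that
$x_1y,\dots,x_ty$ all lie in $Z(P)$, where the $x_i$ are independent copies of
$x$ and $t$ is a large constant. When $y$ stays in one residue class modulo a
prime of size $e^{\epsilon k}$, the pigeonhole principle forces the $t$
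corresponding roots to satisfy a fixed linear relation. This relation is not an
identity, since the roots, as functions of $y$, ramify at different places. Thus
$y$ lies on one of $e^{O(\epsilon k)}$ hypersurfaces of bounded degree. Finally,
a random walk avoids a hypersurface at an exponential rate that does not depend
on its degree.

Several ideas here are borrowed. The auxiliary relation comes from the method of
Bombieri and Pila \cite{BP}, in the $p$-adic form of Heath-Brown \cite{HB}, with
pigeonholing in place of a determinant as in Wilkie \cite{Wil}. Relations between
shifted values of an algebraic function already appear in the proofs of Hilbert
and D\"orge \cite{Dor}. For the role of ramification over algebraic groups see
Zannier \cite{Zan}. The estimate for subvarieties is known, in a much stronger
form, from Becker and Breuillard \cite{BB}. We prove the weak form that we need,
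using an argument of Furstenberg \cite{Fur} and Shalom \cite{Sha} whose uniform
version is attributed in \cite{BB} to Hadari and Shalom. The specialization of a
dense subgroup follows Larsen and Lubotzky \cite{LL}.

Only classical results are quoted without proof. Our argument gives no explicit
value of $\beta$. It describes $\Pi$ as a generic Galois group, and we do not
translate this into the language of Weyl groups.

Section \ref{sec:generic} defines $\Pi$ and derives Theorem \ref{thm:main} from
Theorem \ref{thm:hilbert}. Section \ref{sec:escape} treats subvarieties. Theorem
\ref{thm:hilbert} is proved for split groups over number fields in Section
\ref{sec:number}, and in general in Section \ref{sec:general}. Section
\ref{sec:examples} contains the counterexamples.

\subsection{Notations}
A set $Z\subset\Gamma$ is \emph{exponentially small} if
$\Pr(w_k\in Z)\ll e^{-\beta k}$ for some $\beta>0$. Implied constants may depend
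on the fixed data and on any subscripts, but never on $k$. ``Dense'' means
Zariski dense, and semisimple groups are connected. We write $F[G]$ and $F(G)$
for the regular and the rational functions on $G$, and $\g$ for its Lie algebra.
We put $k'=\lfloor k/2\rfloor$ and $k''=k-k'$.

\section{Splitting fields of generic elements}\label{sec:generic}

In this section Theorem \ref{thm:hilbert} is assumed. The group $H$ preserves the
flag in $F^n$ in which $V_0=0$ and $V_{i+1}/V_i$ is the space of $R_u$-fixed
vectors of $F^n/V_i$. The action on $\bigoplus V_{i+1}/V_i$ has the same
characteristic polynomials. Its kernel contains $R_u$ and is unipotent, hence
connected, so it equals $R_u$. We may therefore assume that $H^o$ is semisimple
or trivial. Let $\pi:G\to H^o$ be its simply connected cover, which is defined
over $F$.

\subsection{The groups $\Pi(\gamma)$}
For $\gamma\in\Gamma$, regard $\chi_{\pi(g)\gamma}(T)$ as an element of $F[G][T]$,
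and let
\[
\Pi(\gamma)=\text{the Galois group of $\chi_{\pi(g)\gamma}(T)$ over $F(G)$}.
\]
Translation by an element of $G(F)$ is an automorphism of $F(G)$. So, up to
isomorphism, $\Pi(\gamma)$ depends only on the coset $\pi(G(F))\gamma$.

\begin{lem}\label{lem:lift}
There is a finite extension $F'/F$ with $\Gamma\cap H^o\subset\pi(G(F'))$. There
are a normal subgroup $\Lambda\le\Gamma\cap H^o$ of finite index in $\Gamma$ and a
homomorphism $\rho:\Lambda\to G(F)$, with dense image, such that $\pi\rho$ is the
identity.
\end{lem}

\begin{proof}
The group $\Delta=\pi^{-1}(\Gamma\cap H^o)\le G(\overline F)$ is finitely
generated, so it lies in $G(F')$ for a finite Galois extension $F'$. For
$\sigma\in\Gal(F'/F)$, the map $g\mapsto\sigma(g)g^{-1}$ is a homomorphism from
$\Delta$ to the finite central group $\ker\pi$. Hence $\Delta\cap G(F)$ has finite
index in $\Delta$. Finitely generated linear groups are residually finite
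(Malcev), so $\pi$ is injective on some subgroup $\Delta_1$ of finite index in
$\Delta\cap G(F)$. Let $\Lambda$ be the normal core of $\pi(\Delta_1)$ in $\Gamma$,
and let $\rho$ be given by the inverse of $\pi|_{\Delta_1}$. The closure of
$\rho(\Lambda)$ maps onto $H^o$, so it is $G$.
\end{proof}

\subsection{Specialization of Galois groups}
The next lemma is standard; compare \cite[\S3.3]{Ser}.

\begin{lem}\label{lem:thin}
Let $f\in F[G][T]$ be monic, with Galois group $\Pi$ over $F(G)$. There are
finitely many covering polynomials $P$ such that, for $g\in G(F)$ outside the sets
$Z(P)$, the Galois group of $f(g,T)$ over $F$ is isomorphic to $\Pi$.
\end{lem}

\begin{proof}
The ring $A=F[G]$ is integrally closed. Let $\lambda_1,\dots,\lambda_s$ be the
distinct roots of $f$, and $A'=A[\lambda_1,\dots,\lambda_s]$. For each proper
subgroup $U<\Pi$ choose $\theta_U\in A'\setminus F(G)$ fixed by $U$, and let
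$P_U\in A[T]$ be its minimal polynomial. Let $D\in A\setminus\{0\}$ be the product
of the discriminants of $\prod_i(T-\lambda_i)$ and of all the $P_U$.

Suppose $D(g)\ne0$, and extend evaluation at $g$ to a homomorphism
$\varepsilon:A'\to\overline F$. The polynomial
\[
\prod_{\tau\in\Pi}\Bigl(T-\sum_i u_i\tau(\lambda_i)\Bigr)
\]
lies in $A[u_1,\dots,u_s,T]$, so its image under $\varepsilon$ has coefficients in
$F$. Each $\sigma$ in the Galois group of $f(g,T)$ therefore permutes the linear
factors of this image. Thus $\sigma\varepsilon=\varepsilon\tau$ for some
$\tau\in\Pi$, and $\tau$ is unique because the $\varepsilon(\lambda_i)$ are
distinct. The map $\sigma\mapsto\tau$ is an injective homomorphism. If its image
$U$ is proper, then $\varepsilon(\theta_U)$ is a root of $P_U(g,T)$ in $F$. In
that case $P_U$ is a covering polynomial. Indeed, its monic irreducible factors
over $\overline F(G)$ lie in $\overline F[G][T]$ and are conjugate under
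$\Gal(\overline F/F)$. So they all vanish at $(g,\varepsilon(\theta_U))$, and
since $D(g)\ne0$ there is only one of them.

It remains to cover the zeros of $D$. If there are any, then $D$ vanishes to some
order $j\ge1$ along a prime divisor of $G_{\overline F}$. A root of $T^{j+1}-D$ has
valuation $j/(j+1)$ there, so $T^{j+1}-D$ is a covering polynomial. It has the
root $0$ wherever $D$ vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Take $\Lambda$ and $\rho$ from Lemma \ref{lem:lift}. Since
$\Lambda\subset\pi(G(F))$, the function $\Pi$ is defined on $\Gamma/\Lambda$. Fix a
coset $\Lambda\gamma$ and put $f=\chi_{\pi(g)\gamma}$, so that
$\chi_{\lambda\gamma}(T)=f(\rho(\lambda),T)$. By Lemma \ref{lem:thin}, the
elements of $\Lambda\gamma$ whose Galois group is not $\Pi(\gamma)$ lie in
finitely many sets $\rho^{-1}(Z(P))\gamma$. These are exponentially small by
Theorem \ref{thm:hilbert}, which proves the estimate.

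Over a field $E\supset F'$ we have $\Gamma\cap H^o\subset\pi(G(E))$, so $\Pi$ is
constant on components. This gives (ii). Part (i) follows from the next
proposition, which is not used elsewhere.

\begin{prop}
Let $X=H^o\gamma$. If conjugation by $\gamma$, lifted to $G$, is trivial on
$\ker\pi$, then $\Pi(\gamma)$ is the Galois group of the characteristic polynomial
over $F(X)$.
\end{prop}

\begin{proof}
Embed $F$ in $\C$. The map $\psi(g)=\pi(g)\gamma$ is an unramified covering
$G\to X$. Let $U\subset X(\C)$ be the Zariski open set on which the number of
distinct eigenvalues is maximal. Taking a semisimple part, we find a semisimple
$y\in U$. By a theorem of Steinberg \cite[Theorem 8.1]{St}, the fixed group of a
semisimple automorphism of a simply connected semisimple group is connected and
reductive. The fixed group of $y$ contains $\ker\pi$ in its centre, so a maximal
torus $C$ of it contains $\ker\pi$.

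The fibre $\psi^{-1}(y)$ thus lies in a coset of $C$, and this coset meets
$\psi^{-1}(U)$ in a path connected set. So any two points of the fibre are joined
by a path that projects to a loop in $U\cap\pi(C)y$. The eigenvalues have trivial
monodromy along such a loop, because the matrices in $\pi(C)y$ are simultaneously
diagonalizable. Every loop in $U$ based at $y$ can be followed by one of these
loops so that it lifts to a closed path. Hence the eigenvalues have the same
monodromy group over $\psi^{-1}(U)$ as over $U$. In other words, the Galois groups
over $\C(G)$ and $\C(X)$ agree.

If $L$ is the splitting field over $F(X)$, it follows that
\[
[LF(G):L]\ge[L\C(G):L\C(X)]=[\C(G):\C(X)]=[F(G):F(X)].
\]
So $L$ and $F(G)$ are linearly disjoint over $F(X)$, and
$\Pi(\gamma)\simeq\Gal(L/F(X))$.
\end{proof}

\section{Random walks and subvarieties}\label{sec:escape}

In this section and the next, $\Gamma,\Lambda,\rho,G$ are as in Theorem
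\ref{thm:hilbert}, $F=K\subset\C$ is a number field, and $G\le\SL_r$ is
non-trivial and split over $K$.

\subsection{Moving the walk to $G$}
Let $m=[\Gamma:\Lambda]$ and let $\mathcal R\ni1$ be a set of representatives for
$\Lambda\backslash\Gamma$. For $a\in\mathcal R$ and $w\in\Gamma$ write
$aw=\alpha(a,w)b$ with $\alpha(a,w)\in\Lambda$ and $b\in\mathcal R$. Let $\nu_k$ be
the law of $\rho(\alpha(a,w_k))$, where $a$ is uniform in $\mathcal R$ and
independent of $w_k$. Taking $a=1$ we see that
\begin{equation}\label{eq:transfer}
\Pr\bigl(w_k\in\rho^{-1}(Z)b\bigr)\le m\,\nu_k(Z)
\qquad(Z\subset G(\C),\ b\in\mathcal R).
\end{equation}
With $b$ as in the definition of $\alpha(a,w)$, we have
$\alpha(a,ww')=\alpha(a,w)\alpha(b,w')$. So $\nu_k$ is supported on the set $S^k$
of $k$-fold products from the finite set $S=\operatorname{supp}\nu_1$. Summing over
the possible $b$ also gives $\nu_k\le m\,\nu_{k'}*\nu_{k''}$, that is,
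$\nu_k(Z)\le m\sum_y\nu_{k''}(y)\nu_{k'}(Zy^{-1})$. By Jensen's inequality, for
every integer $t\ge1$,
\begin{equation}\label{eq:jensen}
\nu_k(Z)^t\le m^t\,\mathbb E\,\nu_{k''}\bigl(x_1^{-1}Z\cap\dots\cap x_t^{-1}Z\bigr),
\end{equation}
where $x_1,\dots,x_t$ are independent with law $\nu_{k'}$.

\subsection{Subgroups}

\begin{lem}\label{lem:subgroups}
There is $\vartheta<1$ such that $\nu_k(Mg)\le m\vartheta^k$ for all $k$, all
proper Zariski closed subgroups $M<G(\C)$ and all $g\in G(\C)$.
\end{lem}

\begin{proof}
Decompose the exterior powers of $\g$ into absolutely irreducible representations
over $K$, and let $W$ run over the non-trivial summands. The image of $\Lambda$ in
$\SL(W)$ is infinite and has entries in some ring $\mathcal O_K[1/N]$. This ring is
discrete in a finite product of completions of $K$, so the image is unbounded at
some place $v=v(W)$. Then $\Lambda$ acts on the compact space
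$Y=\bigsqcup_W\mathbb P(W\otimes K_v)$. We need two facts about this action.

(a) \emph{If $\Lambda_0\le\Lambda$ and $\rho(\Lambda_0)$ is not dense, then
$\Lambda_0$ has a finite orbit in $Y$.} Let $\mathfrak h$ be the Lie algebra of the
closure of $\rho(\Lambda_0)$. If $\mathfrak h$ is an ideal, it centralizes some
simple ideal $W$ of $\g$, and $\Lambda_0$ acts on $W$ through a finite group.
Otherwise the line $\bigwedge^{\dim\mathfrak h}\mathfrak h$ is not $G$-invariant.
It then has a non-zero projection to some $W$, which is a $\Lambda_0$-invariant
line.

(b) \emph{There is no non-zero finite $\Lambda$-invariant measure on $Y$.} This is
Furstenberg's lemma \cite{Fur}. Suppose $\tau$ is such a measure on
$\mathbb P(W\otimes K_v)$, and let $g_i\to\infty$ in the image of $\Lambda$. Along a
subsequence, scalar multiples of $g_i$ converge to a singular matrix $u\ne0$, and
$g_i\ker u$ converges to a subspace $W'$. As $\tau=g_i\tau$, the measure is carried
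by $\mathbb P(W')\cup\mathbb P(\operatorname{im}u)$. So the subspaces of least
dimension among those of positive measure are proper. They meet pairwise in null
sets, so their largest measure is attained, by finitely many of them. These are
permuted by $\Lambda$. This is impossible, since subgroups of finite index have
dense image and so act irreducibly.

Now let $\Omega=\bigsqcup\Gamma/\Lambda_0$, the union being over all $\Lambda_0$ as
in (a). Let $\vartheta$ be the norm of the self-adjoint operator
$\mathcal A=|\Sigma|^{-1}\sum_{s\in\Sigma}s$ on $\ell^2(\Omega)$. Suppose that
$\vartheta=1$. Taking absolute values, we find unit vectors $\xi_i\ge0$ with
$\langle\mathcal A\xi_i,\xi_i\rangle\to1$. Then $\|\gamma\xi_i-\xi_i\|_2\to0$ for
$\gamma\in\Sigma$, and hence for all $\gamma\in\Gamma$. So the probability measures
$\mu_i=\xi_i^2$ satisfy $\|\gamma\mu_i-\mu_i\|_1\to0$. The set
$\Omega_0=\bigsqcup\Lambda/\Lambda_0$ has $m$ translates, which partition $\Omega$,
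so $\mu_i(\Omega_0)\to1/m$. By (a) there is a $\Lambda$-equivariant map
$\omega\mapsto\tau_\omega$ from $\Omega_0$ to probability measures on $Y$. A weak
limit point of $\sum_{\omega\in\Omega_0}\mu_i(\omega)\tau_\omega$ is
$\Lambda$-invariant and has mass $1/m$, contrary to (b). Thus $\vartheta<1$.

Finally, $\rho^{-1}(Mg)$ is empty or is a coset $\Lambda_0\lambda$ of
$\Lambda_0=\rho^{-1}(M)$. If $\alpha(a,w_k)\in\Lambda_0\lambda$, then for some
$b\in\mathcal R$ the element $w_k$ sends the point $b^{-1}\lambda^{-1}\Lambda_0$ of
$\Omega$ to $a^{-1}\Lambda_0$. For given $a$ and $b$ the probability of this is a
matrix entry of $\mathcal A^k$, and so is at most $\vartheta^k$.
\end{proof}

\subsection{Subvarieties}
The \emph{degree} of a Zariski closed set of $r\times r$ complex matrices is the
sum of the degrees of its irreducible components. It is preserved by left and
right translation, and it satisfies B\'ezout's inequality
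$\deg(V\cap V')\le\deg V\deg V'$ \cite[Theorem 1]{Hei}.

\begin{prop}\label{prop:escape}
There is $c>0$ such that, for every $\delta$ and every Zariski closed
$V\subsetneq G(\C)$ of degree at most $\delta$, we have
$\nu_k(V)\ll_\delta e^{-ck}$.
\end{prop}

It will be essential that $c$ does not depend on $\delta$.

\begin{proof}
By induction on $j<\dim G$ we find an exponent $c_j$ that works whenever
$\dim V\le j$. For $j=-1$ the set $V$ is empty. For the inductive step we may
assume $V$ irreducible, as it has at most $\delta$ components. Its stabilizer
$M=\{g:gV=V\}$ is a proper closed subgroup. Unless $x_2\in Mx_1$, the set
$x_1^{-1}V\cap x_2^{-1}V$ has dimension less than $j$ and degree at most
$\delta^2$. So \eqref{eq:jensen} with $t=2$ and Lemma \ref{lem:subgroups} give
\[
\nu_k(V)^2\ll_\delta\vartheta^{k'}+e^{-c_{j-1}k''}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:hilbert} over number fields}\label{sec:number}

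Let $P$ be a covering polynomial of degree $d$. Write its coefficients as
polynomials over $K$ in the matrix entries, the leading one being $1$. Let $D$ be
its discriminant, which does not vanish identically on $G$. After translating $P$
we may assume that $\gamma\in\mathcal R$. By \eqref{eq:transfer} it is then enough
to show that $\nu_k(Z(P))$ decays exponentially.

For a tuple $x=(x_1,\dots,x_t)$ in $G(K)$ and $a\in\Z^t\setminus\{0\}$, let
\[
V(x,a)=\Bigl\{y\in G(\C):\ \sum_i a_i\theta_i=0
\text{ for some roots $\theta_i$ of $P(x_iy,T)$}\Bigr\}.
\]
This is the zero set of $\Phi(y)=\prod\bigl(\sum_i a_i\theta_i\bigr)$, the product
being over all $d^t$ choices of roots. By symmetry, $\Phi$ is a polynomial of
bounded degree in the coefficients of the $P(x_iy,T)$. So $V(x,a)$ is closed and
has degree $O_t(1)$, uniformly in $x$ and $a$.

The proof rests on two lemmas.

\begin{lem}\label{lem:independent}
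There is $g_0\in G(\C)$ with the following property. If
$D(x_jx_i^{-1}g_0)\ne0$ for all $i\ne j$, then $V(x,a)\ne G(\C)$ for all $a\ne0$.
\end{lem}

\begin{lem}\label{lem:cover}
For every $\eta>0$ there are positive integers $\ell,t$ such that, for all large
$k$, the set $\{g\in Z(P)\cap S^k:D(g)\ne0\}$ is a union of $\ell$ sets $Z$ with
the following property. For all $x_1,\dots,x_t\in S^{k'}$, the set
\[
S^{k''}\cap x_1^{-1}Z\cap\dots\cap x_t^{-1}Z
\]
is covered by $O_\eta(e^{\eta k})$ of the varieties $V(x,a)$.
\end{lem}

Let us see how they imply the theorem. Take $c$ from Proposition
\ref{prop:escape}, and apply Lemma \ref{lem:cover} with $\eta=c/4$. This fixes
$\ell$ and $t$, and so bounds the degrees of the $V(x,a)$. The zero set of $D$ has
$\nu_k$-measure $O(e^{-ck})$, so we need only consider one of the sets $Z$.

In \eqref{eq:jensen}, given $x_i$, the equation $D(x_jx_i^{-1}g_0)=0$ confines
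$x_j$ to a translate of the zero set of $D$. So the hypothesis of Lemma
\ref{lem:independent} fails with probability $O(e^{-ck'})$. When it holds,
Proposition \ref{prop:escape} applies to every $V(x,a)$. Therefore
\[
\nu_k(Z)^t\ll e^{-ck'}+e^{\eta k}e^{-ck''}\ll e^{-ck/4},
\]
and $\nu_k(Z(P))\ll e^{-ck/(4t)}$, as required.

\subsection{Proof of Lemma \ref{lem:independent}}
Say that a finite Galois extension of $\C(G)$ is \emph{unramified at} $g\in G(\C)$
if the normalization of $G$ in it is \'etale over $g$. This property passes to
composita and to Galois subextensions. The splitting field $L$ of $P$ over $\C(G)$
is unramified wherever $D\ne0$. Since $L\ne\C(G)$ and $G(\C)$ is simply connected,
$L$ is ramified at some point $g_0$.

Let $y$ be the generic point of $G$, and let $L_i$ be the splitting field of
$P(x_iy,T)$ in a fixed algebraic closure of $\C(G)$. At the point $x_i^{-1}g_0$ the
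field $L_i$ is ramified, while by hypothesis every $L_j$ with $j\ne i$ is
unramified. So $L_i$ is not contained in the compositum of the other $L_j$.

If $\Phi$ vanished on $G$, we would have $\sum_j a_j\theta_j=0$ for some roots
$\theta_j\in L_j$. Choose $i$ with $a_i\ne0$. Then $\theta_i$ lies in the
compositum of the other $L_j$. That field is normal over $\C(G)$ and $P(x_iy,T)$ is
irreducible, so it contains $L_i$. This is a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:cover}}
For each $g\in Z(P)$ fix a root $\theta(g)\in K$ of $P(g,T)$. The denominators and
the conjugates of the entries of $g\in S^k$ grow at most exponentially in $k$, and
$P$ is monic. So there are positive integers $N$ and $B$ such that, for $k\ge1$
and $g\in Z(P)\cap S^k$,
\begin{equation}\label{eq:height}
\begin{gathered}
N^kD(g)\text{ and }N^k\theta(g)\text{ lie in }\mathcal O_K,\\
\text{and all their conjugates have absolute value at most }B^k.
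\end{gathered}
\end{equation}
We take $N$ to be also a common denominator of the entries of $S$ and the
coefficients of $P$.

Put $\kappa=[K:\Q]$ and $q=e^{\eta k/(\kappa r^2)}$. Choose $\ell\ge1$,
independent of $k$, such that $q^\ell\ge B^{\kappa k}$, and set
\[
h=\ell+2\kappa,\qquad t=\kappa h^{r^2+1}.
\]
Let $k$ be so large that $q>\max(N,t)$.

\emph{The sets $Z$.} By Bertrand's postulate we can choose $\ell$ primes $p$ in
$(q,2^\ell q]$. Choose a prime ideal $\p$ of $K$ over each. The product of these
$p$ exceeds $B^{\kappa k}$, which by \eqref{eq:height} bounds the norm of
$N^kD(g)$. So if $D(g)\ne0$, then $D(g)$ is a unit at one of the $\p$. For each of
the $\ell$ ideals $\p$ we take
\[
Z=\{g\in Z(P)\cap S^k: D(g)\text{ is a unit at }\p\}.
\]
Fix $\p$ and $x_1,\dots,x_t\in S^{k'}$. Sort the points
$y\in S^{k''}\cap\bigcap_i x_i^{-1}Z$ into classes according to the residues modulo
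$\p$ of $y$ and of $\theta(x_1y),\dots,\theta(x_ty)$. Given the residue of $y$, each
root has at most $d$ possible residues. So there are at most
$p^{\kappa r^2}d^t=O_\eta(e^{\eta k})$ classes. We show that each class lies in a
single $V(x,a)$.

\emph{Taylor expansion.} Fix $y_0$ in the class. Let $\mathcal O_\p$ be the
completed local ring and $u$ an $r\times r$ matrix of variables. Since
$\theta(x_iy_0)$ is a simple root modulo $\p$, Hensel's lemma gives a root
$\Theta_i\in\mathcal O_\p[[u]]$ of $P(x_i(y_0+u),T)$ with constant term
$\theta(x_iy_0)$. For $y$ in the class, $\Theta_i(y-y_0)$ and $\theta(x_iy)$ are
roots of $P(x_iy,T)$ that reduce to the same simple root modulo $\p$, so they are
equal. Let $\phi_i$ be the part of $\Theta_i$ of degree less than $h$. Then
\[
\theta(x_iy)\equiv\phi_i(y-y_0)\pmod{\p^h}
\]
for all $y$ in the class.

\emph{The relation.} The number of polynomials of degree less than $h$ in $r^2$
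variables over $\mathcal O_\p/\p^h$ is at most $(p^{\kappa h})^{h^{r^2}}=p^t$. So
two of the $(p+1)^t$ sums $\sum a_i\phi_i$, with integers $0\le a_i\le p$, agree
modulo $\p^h$. Subtracting, we get $a\in\Z^t\setminus\{0\}$ with $|a_i|\le p$ and
$\sum a_i\phi_i\equiv0\pmod{\p^h}$. For every $y$ in the class, the algebraic
integer
\[
z=N^k\sum_i a_i\theta(x_iy)
\]
then lies in $\p^h$, so its norm is divisible by $p^h$. By \eqref{eq:height} this
norm has absolute value at most $(tpB^k)^\kappa<p^{2\kappa+\ell}=p^h$. Hence $z=0$,
and $y\in V(x,a)$. \qed

\section{Passing to finitely generated fields}\label{sec:general}

We now prove Theorem \ref{thm:hilbert} in general. We may assume $G\ne1$, since
otherwise there are no covering polynomials. A finite extension of $F$ only
enlarges $Z(P)$. So we may also assume that $G$ is split, and thus comes from a
split $\Q$-subgroup of some $\SL_r$.

Choose a finitely generated $\Q$-algebra $R$, with field of fractions $F$, such
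that $\rho(\Lambda)\le G(R)$ and $P$ has coefficients in $R[G]$. After inverting a
non-zero element we may assume that $R$ is integrally closed. The hypersurface
$P=0$ in $G\times\mathbb A^1$ is geometrically integral over $F$. By the
Bertini--Noether theorem \cite[9.7.7]{EGA}, so are its fibres over a dense open
subset of $\operatorname{Spec}R$. After inverting another element, $P^\varphi$ is
therefore a covering polynomial for every homomorphism $\varphi$ from $R$ to a
number field.

\begin{lem}\label{lem:dense}
There is a homomorphism $\varphi$ from $R$ to a number field such that
$\varphi\rho(\Lambda)$ is dense in $G$.
\end{lem}

Granting this, let $\lambda\in\Lambda$. A root in $F$ of $P(\rho(\lambda),T)$ is
integral over $R$, so it lies in $R$, and $\varphi$ sends it to a root of
$P^\varphi(\varphi\rho(\lambda),T)$. Thus
\[
\rho^{-1}(Z(P))\subset(\varphi\rho)^{-1}(Z(P^\varphi)),
\]
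and Section \ref{sec:number}, applied to $\varphi\rho$ and $P^\varphi$, gives
Theorem \ref{thm:hilbert}.

\begin{proof}[Proof of Lemma \ref{lem:dense}]
By Jordan's theorem, the finite subgroups of $\GL(\g_\C)$ have abelian normal
subgroups of bounded index. So they satisfy a common law $[x^J,y^J]=1$ with
$J\ge1$. The image of $G$ on a simple ideal of $\g$ does not satisfy this law,
because $J$-th powers are dense in $G$. As $\rho(\Lambda)$ is dense, it contains
\begin{enumerate}
\item elements whose images under $\Ad$ form a basis of the linear span of
$\Ad G$;
\item for each simple ideal of $\g$, a pair $x,y$ such that $[x^J,y^J]$ acts
non-trivially on it.
\end{enumerate}
These properties persist under $\varphi$ provided that finitely many non-zero
elements of $R$ are not sent to zero. By the Nullstellensatz such a $\varphi$ to a
number field exists. The Lie algebra of the closure of $\varphi\rho(\Lambda)$ is
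then an ideal of $\g$, by (i). If it were proper, $\varphi\rho(\Lambda)$ would act
on some simple ideal through a finite group, contrary to (ii).
\end{proof}

This completes the proofs of Theorems \ref{thm:hilbert} and \ref{thm:main}.

\section{Counterexamples}\label{sec:examples}

\subsection{A component with no typical Galois group}\label{sec:wreath}
Let $\Ad:\GL_2(\Z)\to\GL_3(\Z)$ be the action by conjugation on matrices of trace
zero. Let $\Gamma\le\GL_6(\Z)$ consist of the matrices
\[
\begin{pmatrix}\Ad a&0\\0&\Ad b\end{pmatrix},\qquad
\gamma(a,b)=\begin{pmatrix}0&\Ad a\\\Ad b&0\end{pmatrix}
\qquad(a,b\in\GL_2(\Z)).
\]
Then $\Gamma\simeq\PGL_2(\Z)\wr C_2$ and $H^o=\PGL_2\times\PGL_2$. All the
$\gamma(a,b)$ lie in the one remaining component of $H$.

Let $ab$ have eigenvalues $\lambda,\mu$, trace $s$ and determinant $e=\pm1$. The
eigenvalues of $\Ad(ab)$ are $1,\lambda^2/e,\mu^2/e$, and
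$\chi_{\gamma(a,b)}(T)=\det(T^2-\Ad(ab))$. So the eigenvalues of $\gamma(a,b)$ are
\[
\pm1,\qquad\pm\lambda/\sqrt e,\qquad\pm\mu/\sqrt e.
\]
\begin{enumerate}
\item If $e=1$, the splitting field is $\Q(\lambda)$, of degree at most $2$.
\item If $e=-1$ and $3\nmid s$, the splitting field contains $s/\sqrt{-1}\ne0$. So
it is $\Q(\sqrt{-1},\sqrt{s^2+4})$. This has degree $4$, since $s^2+4$ is positive
and is not a square when $s\ne0$.
\end{enumerate}
Both cases occur: take $b=1$, and $a=1$ or
$a=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Both are determined
by the image of the element in the finite group $\PGL_2(\mathbb F_3)\wr C_2$. When
the Cayley graph of $\Gamma$ is not bipartite, $w_k$ equidistributes in every
finite quotient, so the probability of each case tends to a positive limit.
Whatever group is assigned to this component, it is therefore wrong with
probability bounded away from zero. This contradicts \cite[Theorem 1.1]{LR}.

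The cause is the function $\tr(ab)/\sqrt{\det(ab)}$. It lies in the generic
splitting field of the component, and it defines an unramified double cover.
Frobenius classes that act non-trivially on this cover do not occur when $e=1$.
The density condition of the sieve in \cite[\S4.1]{LR}, however, needs every class
to occur on every coset of the finite index subgroup used there.

\subsection{The hypothesis on tori}\label{sec:tori}
In \cite[\S4.2]{LR} the absence of central tori is used to mean that $H^o/R_u$ is
semisimple. It cannot be read as a condition on the centre of $H^o$ itself. Let
$A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ and
$\Gamma=\Z^2\rtimes\langle A\rangle\le\GL_3(\Z)$. Let $\Sigma$ consist of the
identity, $A^{\pm1}$ and the four unit translations. The closure of $\Gamma$ is
connected and has trivial centre. Over $\Q$, the Galois group of $(v,A^j)$ has
order $2$ if $j\ne0$ and is trivial if $j=0$. The exponent $j$ performs a lazy
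simple random walk on $\Z$, so it vanishes with probability of order $k^{-1/2}$.
No exponential bound is possible.

\end{document}
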